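\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Discrete fractional integration modulo a prime]{Discrete fractional integration on the Heisenberg group by reduction modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pierce's $\ell^p\to\ell^q$ bounds for fractional integration on the discrete Heisenberg group, by applying Chebyshev's inequality modulo a suitable prime. The same argument gives the sharp range of exponents in every dimension.
\end{abstract}

\maketitle

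\section{Introduction}

A basic example of a fractional Radon transform is convolution on the Heisenberg group $\C^k\times\R$ with the measure $|w|^{-2k\lam}dw$, $0<\lam<1$, carried by the hyperplane $\C^k\times\{0\}$. Its $L^p\to L^q$ bounds were determined by Ricci and Stein \cite{RS} and Christ \cite{Chr88}. Pierce \cite{Pie} studied the discrete version
\[
T^\lam f(n,t)=\sum_{m\in\Z^{2k}\setminus\{0\}}\frac{f(n-m,t-\om(n,m))}{|m|^{2k\lam}},
\qquad (n,t)\in\Z^{2k}\times\Z,
\]
where $\om(n,m)=2(n_2\cdot m_1-n_1\cdot m_2)$ for $n=(n_1,n_2)$ and $m=(m_1,m_2)$ in $\Z^k\times\Z^k$. She obtained the following result; throughout, $1\le p,q\le\infty$.

\begin{theorem}[Pierce]\label{thm_pierce}
Let $k=1$ and $0<\lam<1$. If $1/q<1/p-\frac12(1-\lam)$, $1/q<\lam$ and $1/p>1-\lam$, then $T^\lam$ is bounded from $\ell^p(\Z^3)$ to $\ell^q(\Z^3)$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The proof is the same in all dimensions, and with one further paragraph it reaches the critical line. It therefore also establishes the full statement predicted in \cite[\S5]{Pie}.

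\begin{theorem}\label{thm_sharp}
Let $k\ge1$ and $0<\lam<1$. Then $T^\lam$ is bounded from $\ell^p(\Z^{2k+1})$ to $\ell^q(\Z^{2k+1})$ if and only if
\begin{itemize}
\item[(i)] $1/q\le 1/p-\frac{k}{k+1}(1-\lam)$,
\item[(ii)] $1/q<\lam$ and $1/p>1-\lam$.
\end{itemize}
\end{theorem}

Earlier work on discrete fractional Radon transforms has mainly followed two routes. One is the circle method, used by Stein and Wainger \cite{SW1,SW2} for the squares and the parabola, by Pierce \cite{PieQ} and Dasu, Demeter and Langowski \cite{DDL} for paraboloids, and recently by Huang and Yu \cite{HY} for the cubes. The other is due to Oberlin \cite{Obe}, who used Christ's method of refinements \cite{Chr98} to pass to the solutions of a Diophantine system. It was developed by Kim \cite{Kim} and applied to the moment curve by Glidewell \cite{Gli}.

Pierce's proof, which is the only earlier proof of Theorem \ref{thm_pierce} that we know, takes the second route. She refines the level sets, iterates the operator three times, transforms the resulting system into a determinant equation, applies the divisor bound, and concludes by real and complex interpolation. The divisor bound loses an $\epsilon$, and for $k\ge2$ the system has too many solutions for the method to succeed.

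We do not iterate the operator, and so no Diophantine system arises. At each scale the problem is to bound the number of hyperplanes that contain many points of a given set. Over a finite field, Chebyshev's inequality does this at once. We reduce modulo a prime just large enough for that inequality to apply, and check that few hyperplanes have the same reduction. The only arithmetic fact used is Bertrand's postulate, and Theorem \ref{thm_pierce} requires no interpolation theorem.

Several ingredients are borrowed. The reduction to a level set estimate at one scale follows \cite{Obe,Pie}. Lemma \ref{lem_ff} is a form of the finite field incidence bound of Vinh \cite{Vinh} (see also Alon \cite{Alon}), and its second moment proof is that of Murphy and Petridis \cite{MP}. Weakening an equation to a congruence is an old device in number theory; the recent preprint \cite{Str} combines it with a second moment estimate to study Strichartz inequalities on the torus. The summation on the critical line is Bourgain's \cite{Bou}, and its use for operators of this kind was pointed out in \cite{Kim}. What we add is the choice of the prime in terms of the level set, together with the multiplicity bound (\ref{mult}) that makes the reduction efficient.

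Section \ref{sec_red} reduces Theorem \ref{thm_pierce} to a level set estimate, Section \ref{sec_loc} localizes this estimate to a box, and Section \ref{sec_count} proves it. The last two sections are needed only for Theorem \ref{thm_sharp}: Section \ref{sec_crit} treats equality in (i), and Section \ref{sec_nec} shows that the conditions are necessary.

\section{Reduction to a single scale}\label{sec_red}

We write $|E|$ for the cardinality of a set, $|m|$ for the Euclidean length of a vector, $q'$ for the exponent dual to $q$, and $\ka=k/(k+1)$. Constants $C$ depend only on $k$ and on the exponents involved.

Let $G$ be the group $\Z^{2k}\times\Z$ with product $(n,t)(n',t')=(n+n',t+t'+\om(n,n'))$. For an integer $N\ge1$, set
\[
A_Nf(x)=\sum_{|m|\le N}f(x\cdot(m,0)).
\]
Then for $f\ge0$,
\begin{equation}\label{dyadic}
T^\lam f\le C\sum_{N=1,2,4,\dots}N^{-2k\lam}A_Nf .
\end{equation}
Everything will follow from one estimate.

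\begin{prop}\label{prop_level}
For every finite $E\subset G$ and every $\al>0$,
\[
\al^{k+2}\,|\{x\in G: A_N\chi_E(x)\ge\al\}|\le CN^{2k}|E|^{k+1}.
\]
\end{prop}

Assume this for now. For finite nonempty sets $E,F\subset G$, let $I_N=\langle A_N\chi_E,\chi_F\rangle$. This is the number of pairs $(x,y)\in F\times E$ such that $y=x\cdot(m,0)$ with $|m|\le N$, so it is at most each of $CN^{2k}|E|$, $CN^{2k}|F|$ and $|E||F|$. The proposition gives a fourth bound,
\[
I_N\le\int_0^\infty\min\big(|F|,\,CN^{2k}|E|^{k+1}\al^{-k-2}\big)\,d\al
\le CN^{\frac{2k}{k+2}}(|E||F|)^{\frac{k+1}{k+2}}.
\]
Taking weighted geometric means of the four bounds, we get
\begin{equation}\label{convex}
I_N\le CN^{2k\nu}|E|^a|F|^b
\end{equation}
whenever $(a,b,\nu)$ lies in the tetrahedron with vertices $(1,0,1)$, $(0,1,1)$, $(1,1,0)$ and $(\frac{k+1}{k+2},\frac{k+1}{k+2},\frac1{k+2})$. This tetrahedron is given by
\begin{equation}\label{tetra}
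a\ge1-\nu,\qquad b\ge1-\nu,\qquad \ka(1-\nu)\le a+b-1\le1-\nu,
\end{equation}
since each of these four inequalities is an equality at three vertices and is strict at the remaining one.

Now suppose that (ii) holds and that (i) holds strictly; for $k=1$ this is the hypothesis of Theorem \ref{thm_pierce}. As $(a,b)$ moves along the open segment from $(1/p,1/q')$ to $(1-\lam,1-\lam)$, we have $1-\lam<a<1/p$ and $1-\lam<b<1/q'$. Meanwhile $a+b-1$ decreases from $1/p-1/q>\ka(1-\lam)$ to $1-2\lam<1-\lam$. Hence at some point of the segment all the inequalities (\ref{tetra}) are strict for $\nu=\lam$, and so they also hold for some $\nu<\lam$. By (\ref{dyadic}) and (\ref{convex}), summing a geometric series gives
\begin{equation}\label{restricted}
\langle T^\lam\chi_E,\chi_F\rangle\le C|E|^a|F|^b .
\end{equation}
Let $f,g\ge0$ be finitely supported, with $\|f\|_{\ell^p}=\|g\|_{\ell^{q'}}=1$; note that $p,q'<\infty$ by (ii). Then $f,g\le1$, $|\{f>s\}|\le s^{-p}$ and $|\{g>u\}|\le u^{-q'}$. Therefore
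\[
\langle T^\lam f,g\rangle=\int_0^1\!\!\int_0^1\langle T^\lam\chi_{\{f>s\}},\chi_{\{g>u\}}\rangle\,ds\,du
\le C\int_0^1s^{-ap}\,ds\int_0^1u^{-bq'}\,du,
\]
and both integrals converge because $ap<1$ and $bq'<1$. Since $T^\lam$ has a nonnegative kernel, it is bounded from $\ell^p$ to $\ell^q$.

\section{Localization}\label{sec_loc}

To a point $x=(n,t)$ we attach the hyperplane
\begin{equation}\label{plane}
H_x=\{(n',t'): t'=t+\om(n,n')\}.
\end{equation}
Since $\om(n,n)=0$, it consists of the points $x\cdot(m,0)$ with $m\in\Z^{2k}$. We also define the box $B_N=\{(n,t)\in G:|n|\le N,\ |t|\le N^2\}$, whose size is comparable to $N^{2k+2}$. Since $|\om(n,m)|\le2|n||m|$,
\begin{equation}\label{box}
x\cdot(m,0)\in B_{2N}\quad\text{whenever } x\in B_N \text{ and } |m|\le N.
\end{equation}
The local form of Proposition \ref{prop_level} is as follows.

\begin{prop}\label{prop_local}
Let $\al>0$ and $E,F\subset B_N$, and suppose that $|E\cap H_x|\ge\al$ for all $x\in F$. Then $\al^{k+2}|F|\le CN^{2k}|E|^{k+1}$.
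\end{prop}

To deduce Proposition \ref{prop_level}, let $E\subset G$ be finite and put $F=\{A_N\chi_E\ge\al\}$, which is also finite. Fix $z\in G$. If $x\in F$ and $zx\in B_N$, then by (\ref{box}) at least $\al$ of the points $zx\cdot(m,0)$ lie in $zE\cap B_{2N}$. Thus Proposition \ref{prop_local} applies at scale $2N$ to the sets $zE\cap B_{2N}$ and $zF\cap B_N$, and gives
\[
\al^{k+2}|zF\cap B_N|\le CN^{2k}|E|^k\,|zE\cap B_{2N}|.
\]
Now sum over $z\in G$, using the identity $\sum_z|zS\cap B|=|S||B|$ for finite sets $S,B$. Since $|B_{2N}|\le C|B_N|$, Proposition \ref{prop_level} follows.

\section{Counting hyperplanes modulo a prime}\label{sec_count}

Let $r$ be an odd prime and let $\F_r$ be the field with $r$ elements. Formula (\ref{plane}) also defines a hyperplane $H_x\subset\F_r^{2k+1}$ for each $x\in\F_r^{2k+1}$.

\begin{lemma}\label{lem_ff}
Let $S\subset\F_r^{2k+1}$ be nonempty and let $\al\ge2|S|/r$. Then there are at most $4r^{2k}|S|/\al^2$ points $x\in\F_r^{2k+1}$ with $|S\cap H_x|\ge\al$.
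\end{lemma}

\begin{proof}
Choose $x=(n,t)$ uniformly at random. A point $(n',t')$ lies on $H_x$ for exactly one value of $t$ for each $n$, and hence with probability $1/r$. For a different point $(n'',t'')$ to lie on $H_x$ as well, we need $\om(n,n'-n'')=t'-t''$. This is impossible if $n'=n''$, and otherwise it is a nontrivial linear equation in $n$. So two distinct points both lie on $H_x$ with probability at most $1/r^2$. It follows that $|S\cap H_x|$ has mean $|S|/r\le\al/2$ and variance at most $|S|/r$. By Chebyshev's inequality, $|S\cap H_x|\ge\al$ with probability at most $4|S|/(r\al^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_local}]
We may assume that $F$ is nonempty. With $D=|E|/\al$, the inequality to be proved is
\begin{equation}\label{goal}
\al|F|\le CN^{2k}D^{k+1}.
\end{equation}
Call a set $\{n\}\times\Z$ a column. Distinct points $x$ of one column have disjoint hyperplanes $H_x$. Consequently
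\begin{equation}\label{column}
\text{each column contains at most $D$ points of $F$.}
\end{equation}
The box $B_N$ meets at most $(3N)^{2k}$ columns, and each hyperplane meets each column once. Hence $|F|\le(3N)^{2k}D$ and $\al\le(3N)^{2k}$. Multiplying these two bounds proves (\ref{goal}) when $D\ge N^2$.

Suppose then that $D<N^2$. By Bertrand's postulate there is a prime $r$ with
\[
2(N+D)<r\le4(N+D).
\]
Let a bar denote reduction modulo $r$. Since $r>2N$, the columns that meet $B_N$ remain distinct modulo $r$. The points of $E\cap H_x$ lie in different columns, so $|\bar E\cap H_{\bar x}|\ge\al$ for every $x\in F$. Since $r>2D$, we also have $\al\ge2|\bar E|/r$. Lemma \ref{lem_ff} therefore gives
\[
\al|\bar F|\le4r^{2k}D .
\]

Let $L\ge1$ be the largest number of points of $F$ having the same reduction. Such points lie in one column, and their last coordinates lie in $[-N^2,N^2]$ and are congruent modulo $r$. By (\ref{column}) and the inequalities $r>2D$ and $D<N^2$,
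\begin{equation}\label{mult}
L\le D\qquad\text{and}\qquad L\le1+\frac{2N^2}{r}\le\frac{2N^2}{D}.
\end{equation}
Thus $Lr^2\le32(LN^2+LD^2)\le96N^2D$, and
\[
\al|F|\le L\al|\bar F|\le4Lr^{2k}D\le4(Lr^2)^kD\le CN^{2k}D^{k+1}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm_pierce}, and of the bounds in Theorem \ref{thm_sharp} with strict inequality in (i).

\section{The critical line}\label{sec_crit}

Suppose that (ii) holds and that (i) is an equality. Then $(1/p,1/q')$ lies on the open segment
\[
\Sigma=\{(a,b): a>1-\lam,\ b>1-\lam,\ a+b-1=\ka(1-\lam)\}\subset(0,1)^2 .
\]
Fix any $(a,b)\in\Sigma$. For small $\del>0$, both of the points $(a\pm\ka\del/2,\,b\pm\ka\del/2,\,\lam\mp\del)$ satisfy (\ref{tetra}). Writing $X=(|E||F|)^{\ka/2}$, we obtain from (\ref{convex}) that
\[
N^{-2k\lam}I_N\le C|E|^a|F|^b\min\big(X/N^{2k},\,N^{2k}/X\big)^\del .
\]
The sum of the last factor over dyadic $N$ is bounded independently of $X$. Hence (\ref{restricted}) holds at every point of $\Sigma$; that is, $T^\lam$ is of restricted weak type $(1/a,1/(1-b))$.

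We now use the Marcinkiewicz interpolation theorem \cite[Ch.~V, \S3]{SteinWeiss}. It states that a linear operator of restricted weak types $(p_0,q_0)$ and $(p_1,q_1)$, with $p_0\ne p_1$ and $q_0\ne q_1$, is of strong type $(p,q)$ whenever $p\le q$ and $(1/p,1/q)$ lies on the open segment joining $(1/p_0,1/q_0)$ to $(1/p_1,1/q_1)$. In our case $p<q$, so it suffices to take points of $\Sigma$ on either side of $(1/p,1/q')$.

\section{Necessity of the conditions}\label{sec_nec}

Pierce proved that (i) and (ii) are necessary in every dimension \cite[\S6]{Pie}; we include the standard examples for completeness. Suppose that $T^\lam$ is bounded from $\ell^p$ to $\ell^q$. For $f=\chi_{\{0\}}$ we have $T^\lam f(n,0)=|n|^{-2k\lam}$ when $n\ne0$, which forces $1/q<\lam$. The kernel of $T^\lam$ is symmetric, so duality gives $1/p'<\lam$ as well. This is (ii).

For $f=\chi_{B_{2N}}$, it follows from (\ref{box}) that $T^\lam f\ge C^{-1}N^{2k(1-\lam)}$ on $B_N$. Hence
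\[
N^{2k(1-\lam)+(2k+2)/q}\le CN^{(2k+2)/p},
\]
and letting $N\to\infty$ gives (i). This finishes the proof of Theorem \ref{thm_sharp}.

\end{document}
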